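\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\EE{\mathbb E}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\ff{\mathbf f}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\R{{\mathcal R}}
\def\X{{\mathcal X}}
\def\tl{\widetilde\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[]{Beyond the Bourgain-Sarnak-Ziegler theorem: \\ cubic exponential sums with modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We find the asymptotically best form of the Bourgain-Sarnak-Ziegler theorem. Then we pass the limit of such arguments for cubic exponential sums with the coefficients of a Hecke eigenform, replacing the bound $x/\log x$ by $x\exp(-c\log x/\log\log x)$, uniformly in the polynomial. This gives cancellation in the corresponding sums over primes.

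\vskip.5cm
\section{Introduction}

The theorem of Bourgain-Sarnak-Ziegler \cite{BSZ} (BSZ below), a quantitative form of a criterion of K\'atai \cite{Kat}, bounds the correlation of a multiplicative function with a sequence whose dilates are almost orthogonal. Let $E(K,\tau)$ be the supremum of
\[
\limsup_{x\to\infty}\frac1x\Big|\sum_{n\le x}a(n)\phi(n)\Big|
\]
over all multiplicative $a(n)$ with $|a(n)|\le1$ and all $\phi(n)$ with $|\phi(n)|\le1$ such that
\begin{equation}\label{1-1}
\limsup_{y\to\infty}\frac1y\Big|\sum_{m\le y}\phi(pm)\overline{\phi(qm)}\Big|\le\tau\quad\text{for all distinct primes $p,q\le K$}.
\end{equation}
The BSZ theorem gives $E(e^{1/\tau},\tau)\le2\sqrt{\tau\log(1/\tau)}$ for small $\tau$. Cafferata-Perelli-Zaccagnini \cite{CPZ} extended it to functions $a(n)$ bounded on average. For bounded functions their estimate has the shape $\sqrt\tau+\log\log K/\log K$, up to a constant; see also Proposition 2.2 of Green \cite{Gre}. They used it to bound polynomial exponential sums with modular coefficients.

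\smallskip
This paper has two parts. The first is short, and finds the true size of $E(K,\tau)$.

\medskip
{\bf Theorem 1.} {\sl For large $K$, uniformly in $0\le\tau\le1$,}
\[
E(K,\tau)=\sqrt\tau\Big(1+O\Big(\frac1{\log\log K}\Big)\Big)+\frac{\log\log K+O(1)}{\log K}.
\]

\medskip
Thus the double logarithm cannot be removed, and for $K=e^{1/\tau}$ the best bound is $(1+o(1))\sqrt\tau$.

\smallskip
The second part contains our main result. Let $f$ be a holomorphic Hecke eigencuspform for the full modular group, $\lambda_f(n)$ its normalized coefficients and $\mu_f(n)$ their Dirichlet inverse. For a real polynomial $P$ write
\[
S_a(x,P)=\sum_{n\le x}a(n)e(P(n)),\qquad e(\theta)=e^{2\pi i\theta}.
\]
In degree $1$ we have $S_{\lambda_f}(x,P)\ll\sqrt x$ by Jutila \cite{Jut}, and in degree $2$ a power saving is due to Pitt \cite{Pit}. For higher degrees, Theorem 2 of \cite{CPZ} states that
\[
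S_{\lambda_f}(x,P)\ll x\frac{\log\log x}{\log x}\qquad\text{and}\qquad S_{\mu_f}(x,P)\ll x\frac{\log\log x}{\sqrt{\log x}}.
\]
Jiang-L\"u \cite{JL} carried this over to $GL_m$. He-Wang \cite{HW}, following the method of Montgomery-Vaughan \cite{MoV}, reached $x/\log x$ for the coefficients $\lambda_f(n)$ and $\mu(n)\lambda_f(n)$, even for nilsequences. As far as we know this is the best bound available in any degree $\ge3$. It is the trivial bound for the contribution of the primes, and it is optimal for general multiplicative coefficients, see Bordignon-Bortolotto-Kerr \cite{BBK}. We break this barrier in degree $3$.

\medskip
{\bf Theorem 2.} {\sl There is an absolute constant $c_1>0$ such that, for $x\ge16$ and every real polynomial $P$ of degree at most $3$,
\[
S_{\lambda_f}(x,P)\ll x\exp\Big(-c_1\frac{\log x}{\log\log x}\Big).
\]
The implied constant depends only on $f$.}

\medskip
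This is strong enough to serve as the Type I estimate in Vaughan's method.

\medskip
{\bf Theorem 3.} {\sl There is an absolute constant $c_2>0$ such that, with the same uniformity, each of
\[
S_{\mu_f}(x,P),\qquad \sum_{n\le x}\mu(n)\lambda_f(n)e(P(n)),\qquad \sum_{p\le x}\lambda_f(p)e(P(p))\log p
\]
is $\ll x\exp(-c_2\sqrt{\log x})$.}

\medskip
The proof of Theorem 2 runs as follows. Cauchy's inequality leads to the sums of $\lambda_f(n+h)\lambda_f(n)$ over residue classes to a small modulus. These are linear forms in the Hecke eigenvalues of Maass forms at $h$, so Rankin-Selberg theory on $GL_4\times GL_4$ controls their fourth moments over $h$. After a second differencing, with shift $k$, the fourth moment gives exactly the trivial bound. But the second difference of a cubic, centred at $v$, is $hkP''(v)$, which depends only on the product $hk$. We may therefore add coherently the contributions of many factorizations of one integer $\rho$ dividing $hk$, whereas on the modular side these contributions are orthogonal. The gain is a power of the divisor function $d(\rho)$.

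\smallskip
The first step is a $p$-adic variant of Venkatesh's treatment of twisted horocycle integrals \cite{Ven}. The spectral expansion is that of Blomer-Harcos \cite{BH}, and the amplifier is that of Duke-Friedlander-Iwaniec \cite{DFI}, used as in Michel-Venkatesh \cite{MiV}. One expects a power saving in every degree, and we fall short of this in two ways: $d(\rho)$ is always $x^{o(1)}$, and we have no improvement in degree $\ge4$.

\bigskip
\section{Proof of Theorem 1}

Here $K$ is fixed, $x\to\infty$ and $Z=\log K$.

\medskip
{\bf 2.1. The upper bound.}
Let $\PP$ be a set of primes in $(Z,K]$, and let $\omega_\PP(n)$ count those dividing $n$. Let $b(n)\in\{0,1\}$ be periodic, with $b(pm)=b(m)$ for $p\in\PP$. By Ramar\'e's identity, as in \cite{Gre},
\[
\sum_{\substack{n\le x\\ \omega_\PP(n)\ge1}}b(n)a(n)\phi(n)=\sum_m\frac{b(m)a(m)}{1+\omega_\PP(m)}\sum_{\substack{p\in\PP\\ p\le x/m}}a(p)\phi(pm)+O\Big(\frac xZ\Big).
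\]
Split $\PP$ into blocks of $N_j$ primes lying in $(z_j,z_{j+1}]$, and let $\beta^2$ be the mean value of $b(m)(1+\omega_\PP(m))^{-2}$. By Cauchy's inequality in each block and \eqref{1-1}, the double sum has modulus at most
\begin{equation}\label{2-1}
\beta x\sum_j\frac{N_j\sqrt\tau+\sqrt{N_j}}{z_j}+o(x).
\end{equation}

First let $\PP$ consist of the primes in $(Z^2,K]$. Take $b=1$ and $z_{j+1}=(1+1/L)z_j$, where $L=\sum_{p\in\PP}1/p\asymp\log\log K$. The mean value of $(1-u)^{\omega_\PP(m)}$ is at most $e^{-Lu}$, so
\[
\beta^2\le\int_0^1e^{-Lu}\log\frac1{1-u}\,du=L^{-2}+O(L^{-3}).
\]
Since $\sum N_j/z_j\le L+1$ and $\sum\sqrt{N_j}/z_j\ll L/Z$, \eqref{2-1} is at most $x\sqrt\tau(1+O(1/L))+O(x/Z)$.

Next let $\PP$ consist of the primes in $(Z,Z^2]$, in dyadic blocks, and let $b$ indicate the integers with no prime factor in $(Z^2,K]$. Now $\beta^2\ll\log Z/Z$, and \eqref{2-1} is $\ll\beta x(\sqrt\tau+(Z\log Z)^{-1/2})\ll x\sqrt\tau/L+x/Z$.

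The remaining integers have no prime factor in $(Z,K]$. By Mertens' theorem their density is $(\log Z+O(1))/Z$.

\medskip
{\bf 2.2. The lower bound.}
Take $a=1$, and let $p_1,\dots,p_J$ be the primes up to $Z/2$. Write $n=sr$, with $s$ composed of these primes and $r$ coprime to them. Call $r$ good if it has no prime factor $\le K$. In each period modulo $\prod_{p\le K}p$, the proportion of the $r$ that are good is
\[
\Delta=\prod_{Z/2<p\le K}\Big(1-\frac1p\Big)=\frac{\log Z+O(1)}Z,
\]
and $J\Delta\sim1/2$. So within each period we can form disjoint groups $\{r_0,\dots,r_{J-1}\}$, one for each good $r_0$, whose other members are not good. Let $\kappa(s)$ be completely additive with $\kappa(p_j)=j$. Define
\[
\psi(sr_i)=\epsilon(r_i)\,e(i\kappa(s)/J),
\]
where $\epsilon(r_0)=1$ and all other $\epsilon(r_i)$ are independent random signs. Put $\psi(sr)=0$ if $r$ is in no group. Let $\Omega(n)$ count the prime factors of $n$ in $(Z/2,K]$ with multiplicity.

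Almost surely $\psi$ has mean value $\Delta$, and for distinct $p,q\le K$ both $\psi(pm)\overline{\psi(qm)}$ and $\psi(pm)1_{\Omega(qm)\ge2}$ have mean value $0$. Indeed, since $\sum1/s<\infty$ it suffices to consider $m=sr$ with $s$ fixed. If $p,q\le Z/2$, the first sequence sums to zero over each group. If $q>\max(p,Z/2)$, then $qr$ is not good and the terms are bounded martingale differences. The second sequence vanishes for good $r$, so each of its non-zero terms carries its own random sign. The same holds for the terms of $\psi$ with $r$ not good.

Hence $\phi=(1-\sqrt\tau)\psi+\sqrt\tau\,1_{\Omega\ge2}$ satisfies $|\phi|\le1$ and \eqref{1-1}. Its mean value is $\Delta+\sqrt\tau(1+O(Z^{-1}\log^2Z))$. \qed

\bigskip
\section{Proof of Theorem 2}

{\bf 3.1. Set up.}
We write $C$ for large absolute constants, not always the same, and we fix an absolute $\delta>0$ that is small in terms of them. We assume that $x$ is large and $\eps>0$ is arbitrarily small. The letter $\ell$ denotes a prime and $\EE$ an average. The symbol $\|\cdot\|$ denotes the distance to $\ZZ$ for real numbers, the $L^2$ norm for functions and the Hilbert-Schmidt norm for matrices.

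Let $\kappa$ be the weight of $f$ and $P(n)=\alpha_3n^3+\alpha_2n^2+\alpha_1n$. Fix a real smooth $W$ supported in $[1/2,3]$, with $W(t)t^{(\kappa-1)/2}e^{-2\pi t}=1$ on $[1,2]$. Put
\[
\tl(n)=\lambda_f(n)(n/x)^{(\kappa-1)/2}e^{-2\pi n/x},\quad w(n)=W(n/x)e(P(n)),\quad S=\sum_n\tl(n)\overline{w(n)},
\]
with $\tl(n)=0$ for $n\le0$. Detecting $x<n\le2x$ by additive characters costs a factor $\log x$ and changes only $\alpha_1$. So it is enough to prove the bound of Theorem 2 for $S$.

Since $y^{\kappa/2}f(u+iy)$ is bounded, $F(u)=\sum\tl(n)e(nu)\ll\sqrt x$. The sums
\[
A_h(\theta)=\sum_n\tl(n+h)\tl(n)e(-n\theta)
\]
are the Fourier coefficients of $F(u)\overline{F(u+\theta)}$, whence
\begin{equation}\label{3-1}
\sum_h|A_h(\theta)|^2\ll x^2 .
\end{equation}

\medskip
{\bf Lemma 3.1.} {\sl Let $0<\beta<1/2$, and suppose that $\|\gamma n\|\le\beta$ for $\N\ge\max(1,CA\beta)$ integers $1\le n\le A$. Then $\|\gamma q\|\le\beta/\N$ for some $1\le q\le A/\N$.}

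\medskip
{\it Proof.} The points $(n,\gamma n-j)$ form a unimodular lattice. If $[-A,A]\times[-\beta,\beta]$ contained two independent lattice points, it would contain only $O(A\beta)$ of them. So our $\N$ points are positive multiples of one lattice vector, and its first coordinate is $q$. \qed

\medskip
{\bf 3.2. Shifted convolutions.}
Let $x^{\delta^3}\le Q\le x^\delta$ and $L=Q^{1/12}$, and let $\rho\le L^\delta$ be a positive integer. Call a prime $p\in(Q,2Q]$ {\it admissible} if
\[
\Big|\sum_{\ell\le L}\chi(\ell)\ell^{it}\Big|\le\frac1{10}\sum_{\ell\le L}1
\]
whenever $|t|\le Q$ and $\chi$ is primitive, with conductor at most $Q^2$ and divisible by $p$. Apply the hybrid large sieve (Theorem 7.17 of \cite{IK}) to the $60$th power of the sum. It shows that the inequality fails for only $O(\log^CQ)$ primitive characters of conductor at most $Q^2$. Hence all but $O(\log^CQ)$ of the primes $p$ are admissible.

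Fix an admissible $p$ and put $N=p\rho$. We write
\[
A\lesssim B\quad\text{for}\quad A\ll C^{\omega(N)}e^{C\sqrt{\log x}}B ,
\]
where $\omega(N)$ is the number of distinct primes dividing $N$. This factor is $\ll x^\eps$. For $h\ne0$ we write $|h|=h_0h_1$, where $h_1$ is the largest divisor of $h$ coprime to $N$.

\smallskip
Let $G=PGL_2$, with the usual unipotent and diagonal elements $n(u)$ and $a(y)$. Give $G(\QQ)\backslash G(\mathbb A)$ the probability measure, and put $\QQ_N=\prod_{\ell|N}\QQ_\ell$, $\ZZ_N=\prod_{\ell|N}\ZZ_\ell$. Let $\ff$ be the adelic lift of $f$, so that $\ff(n(u)a(y))=y^{\kappa/2}f(u+iy)$. For $\theta\in N^{-1}\ZZ$ let $\sigma_\theta$ be right translation by $n(-\theta)\in G(\QQ_N)$, and put
\[
\Phi_\theta=\ff\cdot\overline{\sigma_\theta\ff},\qquad\text{so that}\qquad\Phi_\theta(n(u)a(1/x))=x^{-1}F(u)\overline{F(u+\theta)}.
\]
The function $\Phi_\theta$ and its derivatives are $O(1)$. It is invariant under $SO(2)$ and under
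\[
K_N=\big\{\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in G(\widehat\ZZ):\ a\equiv d\ (N),\ c\equiv0\ (N^2)\big\}.
\]

Let $\G$ be the set of non-dihedral cuspidal representations $\pi$ of $G(\mathbb A)$ that have such invariant vectors and spectral parameter $|t_\pi|\le L^{1/4}$. Their number and their conductors are $\ll Q^C$. Let $\Phi_{\theta,\pi}$ be the projection of $\Phi_\theta$ to $\pi$. Its Whittaker expansion reads
\begin{equation}\label{3-2}
\int_0^1\Phi_{\theta,\pi}(n(u)a(1/x))e(-hu)\,du=x^{-1/2}\lambda_\pi(h_1)g_\pi(h/x)\sqrt{h_0}\,\K_{\theta,\pi}(h).
\end{equation}
Here $\K_{\theta,\pi}$ is the Kirillov function of $\Phi_{\theta,\pi}$ on $\QQ_N^\times$. We give $\ZZ_N^\times$ measure $1$ and normalize the map to the Kirillov model to be an isometry. Then
\[
g_\pi(y)=\pm c_\pi|\Gamma(\tfrac12+it_\pi)|^{-1}K_{it_\pi}(2\pi|y|),\qquad 0<c_\pi^2\ll C^{\omega(N)}/L(1,\Ad\pi),
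\]
by the Rankin-Selberg formula for the norm; see Section 2.2 of \cite{MiV}. As $\pi$ is not dihedral, $L(1,\Ad\pi)\gg1/\log Q$ by the appendix to \cite{HL}. The standard bounds for Bessel functions, with $|\mathrm{Im}\,t_\pi|\le7/64$ \cite{Kim}, give
\begin{equation}\label{3-3}
g_\pi(y)\lesssim|y|^{-1/4}\quad(y\ne0),\qquad g_\pi(y)\ll e^{-|y|}\quad(|y|\ge Q).
\end{equation}

The function $\K_{\theta,\pi}(y)$ is supported in $\ZZ_N$, and $\sigma_\beta$ acts on it as multiplication by $e(\beta y)$. For $u\in\ZZ_N^\times$, translation by $a(u)$ takes $\Phi_\theta$ to $\Phi_{u\theta}$. Thus
\begin{equation}\label{3-4}
\K_{\theta,\pi}(uy)=\K_{u\theta,\pi}(y).
\end{equation}
In particular $\K_{\theta,\pi}$ is constant on the cosets of $\{u\equiv1\ (N)\}$. These have measure at least $1/N$, so $|\K_{\theta,\pi}|^2\ll N$. Finally, put $A_h^*(\theta)=0$ if $p|h$, and otherwise
\[
A_h^*(\theta)=\sqrt x\sum_{\pi\in\G}\lambda_\pi(h_1)g_\pi(h/x)\sqrt{h_0}\,\K_{\theta,\pi}(h).
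\]

\medskip
{\bf Lemma 3.2.} {\sl Let $\pi,\pi_1,\dots,\pi_4\in\G$.

{\rm(i)} We have $\sum_{n\le x^2,\,(n,N)=1}\lambda_\pi(n)^4/n\lesssim1$.

{\rm(ii)} If $\Ad\pi_1\not\cong\Ad\pi_j$ for $j=2,3,4$, and $(b,N)=1$, then}
\[
\sum_{n\le y,\ n\equiv b\,(N)}\lambda_{\pi_1}(n)\lambda_{\pi_2}(n)\lambda_{\pi_3}(n)\lambda_{\pi_4}(n)\ll Q^Cy^{1-1/C}.
\]

\medskip
{\it Proof.} For $\ell\nmid N$ let $s_\ell\le\ell^{7/64}$ be the larger modulus of the Satake parameters of $\pi$. The lift $\mathrm{Sym}^4\pi$ is automorphic \cite{Kim}, and $s_\ell^4\le|\lambda_{\mathrm{Sym}^4\pi}(\ell)|+O(1)$. For a unitary cuspidal $\Pi$ of bounded degree and $0<\beta\le1$, Hadamard's factorization gives
\[
-\frac{L'}L(1+\beta,\Pi\times\widetilde\Pi)\ll\frac1\beta+\log\mathrm{cond}(\Pi),
\]
and this series has non-negative coefficients; see \cite{ST}. Applying this to the constituents of $\mathrm{Sym}^4\pi$, we get
\begin{equation}\label{3-5}
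\sum_{\ell\nmid N}s_\ell^8\,\ell^{-1-\beta}\log\ell\ll\beta^{-1}+\log Q.
\end{equation}
Take $\beta=1/\log x$. Since $\sum1/(\ell\log\ell)$ converges, Cauchy's inequality gives $\sum_{\ell\le x^2}s_\ell^4/\ell\ll\sqrt{\log x}$. The Euler factors in (i) are $1+O(s_\ell^4/\ell)$, so (i) follows. This use of higher powers is in the spirit of Li \cite{Li}.

For (ii) we use Theorem M of Ramakrishnan \cite{Ram}. It states that $\Pi=\pi_1\boxtimes\pi_2$ and $\Pi'=\pi_3\boxtimes\pi_4$ are automorphic on $GL_4$, and that $\Pi$ is cuspidal, since $\pi_1,\pi_2$ are non-dihedral and not twists of each other. Let $\chi$ be a character modulo $N$. A pole of $L(s,\Pi\times\Pi'\otimes\chi)$ would force $\Pi\cong\Pi'\otimes\overline\chi$. Taking exterior squares,
\[
\Ad\pi_1\boxplus\Ad\pi_2\cong(\Ad\pi_3\boxplus\Ad\pi_4)\otimes\nu,\qquad\nu=\overline\chi^2.
\]
So $\Ad\pi_1\cong\Ad\pi_j\otimes\nu$ for $j=3$ or $4$. Central characters give $\nu^3=1$, and self-duality gives $\Ad\pi_j\otimes\nu^2\cong\Ad\pi_j$. Hence $\Ad\pi_1\cong\Ad\pi_j$, which is excluded. Thus the $L$-function is entire.

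The Dirichlet series of $\chi(n)\prod\lambda_{\pi_j}(n)$ is this $L$-function times an Euler product whose factors at $\ell\nmid N$ are $1+O(\ell^{7/8-2\mathrm{Re}\,s})$. This product is holomorphic and $\ll Q^C$ for $\mathrm{Re}\,s\ge31/32$. The convexity bound therefore gives a power saving for smoothed sums. The smoothing is removed by Cauchy's inequality, as \eqref{3-5} implies $\sum_{n\le y,\,(n,N)=1}\lambda_\pi(n)^8\ll Q^Cy^{1+\eps}$. \qed

\medskip
{\bf Lemma 3.3.} {\sl Fix $\beta\in\rho^{-1}\ZZ$ and write $\theta(s)=s/p+\beta$, with $s$ modulo $p$.

{\rm(i)} If $d|\rho$, then $\EE_s\sum_{\pi\in\G}\int_{d\ZZ_N}|\K_{\theta(s),\pi}(y)|^2\,d^\times y\lesssim1/d$.

{\rm(ii)} If $p\nmid y$, then $\EE_{s,s'}\big|\sum_{\pi\in\G}\K_{\theta(s),\pi}(y)\overline{\K_{\theta(s'),\pi}(y)}\big|^2\ll\rho^2L^{-1+\eps}$, and the same holds with $\G$ replaced by any subset.

{\rm(iii)} We have $\EE_s\sum_h|A_h(\theta(s))-A_h^*(\theta(s))|^2\ll x^2L^{-1/3}$.}

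\medskip
{\it Proof.} Let $g$ be either a right translation at primes not dividing $N$, or $\sigma_{\beta'}$ with $\beta'\in\rho^{-1}\ZZ$. The function $\Theta=g\ff\cdot\overline\ff$ is bounded and $G(\ZZ_p)$-invariant. It is orthogonal to the non-trivial characters $\chi\circ\det$, since $f$ has no self-twists. For $p\nmid s$ the element $n(s/p)$ lies in the double coset of $a(p^2)$. There the spherical functions of the infinite-dimensional automorphic spectrum are $\ll p^{-25/32}$, by \cite{Kim}. Hence
\[
\|\EE_s\sigma_{s/p}\Theta-\langle g\ff,\ff\rangle\|\ll p^{-1/3}.
\]
Let $\Psi$ denote either $\Phi_{\theta(s)}$ or $\Xi_{s,t}=\ff\cdot\overline{\sigma_{t/p}\ff}\cdot\sigma_{\theta(s)}\ff$. Then $\langle g\Psi,\Psi\rangle$ is the integral of $\Theta\,\overline{\sigma_{\theta(s)}\Theta}$, respectively of $\Theta\,\overline{\sigma_{t/p}\Theta}\,\sigma_{\theta(s)}\Theta$. Averaging over $s,t$ modulo $p$, we get
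\begin{equation}\label{3-6}
\EE\langle g\Psi,\Psi\rangle\ll|\langle g\ff,\ff\rangle|^2+p^{-1/3}.
\end{equation}
By Deligne's bound, $\langle g\ff,\ff\rangle\ll d(k)/\sqrt k$ if $g$ lies in the $G(\widehat\ZZ)$-double coset of $a(k)$.

\smallskip
(i) The orthogonal projection $\EE_{j\,(d)}\sigma_{j/d}$ restricts Kirillov functions to $d\ZZ_N$. If $j/d$ has exact denominator $q$, then $k=q^2$ above. So by \eqref{3-6} the quantity in (i) is
\[
\ll\frac1d\sum_{q|d}\frac{d(q^2)^2}q+p^{-1/3}\ll\frac{C^{\omega(N)}}d .
\]

(ii) Let $T_n$, $(n,N)=1$, be the Hecke operator with eigenvalues $\lambda_\pi(n)$. Summing \eqref{3-6} over its cosets gives $\EE\langle T_n\Psi,\Psi\rangle\ll n^{-1/2+\eps}$ for $n\le L^4$. By the Hecke relations, every amplifier
\[
\mathcal A=\sum_{\ell\le L,\ \ell\nmid N}(x_\ell T_\ell+y_\ell T_{\ell^2}),\qquad -2\le x_\ell,y_\ell\le2,
\]
satisfies $\EE\|\mathcal A\Psi\|^2\ll L^{1+\eps}$. Call $\EE\|\Psi'\|^2$ the mass of a part of the spectrum, where $\Psi'$ is the projection of $\Psi$ to that part. We conclude that
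\begin{equation}\label{3-7}
\text{the part where $\mathcal A$ has eigenvalue $\ge V>0$ has mass $\ll L^{1+\eps}/V^2$.}
\end{equation}
Taking $x_\ell=\lambda_f(\ell)$ and $y_\ell=-1$, we see that the representation generated by $\ff$ has mass $\ll L^{-1+\eps}$ for $\Psi=\Xi_{s,t}$. The $p$ vectors $\sigma_{\theta(s')}\ff$ lie in this representation, and distinct ones have inner products $O(1/p)$. Moreover
\[
\langle\sigma_{t/p}\Phi_{\theta(s)},\Phi_{\theta(s')}\rangle=\langle\sigma_{\theta(s')}\ff,\Xi_{s+t,t}\rangle .
\]
Bessel's inequality therefore gives
\begin{equation}\label{3-8}
\EE_{s,t}\sum_{s'}|\langle\sigma_{t/p}\Phi_{\theta(s)},\Phi_{\theta(s')}\rangle|^2\ll L^{-1+\eps}.
\end{equation}

The orthogonal projection $P_v=\EE_te(-vt/p)\sigma_{t/p}$ restricts Kirillov functions to $y\equiv v\ (p)$. Let $\Gamma(y)$ be the $p\times p$ matrix whose entries are the sums over $\pi$ in (ii), and let $\Gamma_v$ have entries $\langle P_v\Phi_{\theta(s)},\Phi_{\theta(s')}\rangle$. As $\Gamma(y)$ is constant on sets of measure at least $1/N$, we have $0\le\Gamma(y)\le N\Gamma_v$ as Hermitian forms when $y\equiv v\ (p)$. By \eqref{3-4}, $\|\Gamma(y)\|$ is unchanged when the $p$-component of $y$ is multiplied by a unit. Hence, by Parseval's identity in $v$ and \eqref{3-8},
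\[
(p-1)\|\Gamma(y)\|^2\le N^2\sum_v\|\Gamma_v\|^2\ll N^2pL^{-1+\eps}.
\]
This is (ii).

\smallskip
(iii) Take $\Psi=\Phi_{\theta(s)}$. We bound the mass of the spectrum outside $\G$. The characters have mass $\EE_s|\langle\ff,\sigma_{\theta(s)}\ff\rangle|^2\ll1/p$. Spectral parameters exceeding $L^{1/4}$ have mass $\ll1/L$, as the Laplacian of $\Psi$ is bounded.

The other Eisenstein series have eigenvalues $\lambda(\ell)=2\,\mathrm{Re}\,\chi(\ell)\ell^{it}$, with $\chi$ modulo $N$ and $|t|\le L^{1/4}$. Suppose that $p$ divides the conductor of $\chi^2$. Then $\sum T_{\ell^2}$ has eigenvalue $\sum(1+2\,\mathrm{Re}\,\chi^2(\ell)\ell^{2it})\gg L/\log L$, because $p$ is admissible. By \eqref{3-7} all these series together have mass $\ll L^{-1+\eps}$. There are at most $2\rho$ other characters. For each, split the range of $t$ into intervals of length $1/(20\log L)$. On each interval take $y_\ell=-1$ and $x_\ell=\lambda(\ell)$, evaluated at an endpoint. The eigenvalue is again $\gg L/\log L$, so the total mass is $\ll\rho L^{-3/4+\eps}$.

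A dihedral $\pi$ satisfies $\pi\cong\pi\otimes\chi$ for one of $O(\rho)$ quadratic characters $\chi$ unramified outside $N$. It has $\lambda_\pi(\ell^2)=-1$ whenever $\chi(\ell)=-1$. There are $\gg L/(\rho^2\log L)$ such primes $\ell\le L$. This follows from admissibility if $p$ divides the conductor of $\chi$, and from Linnik's theorem (Corollary 18.8 of \cite{IK}) otherwise. By \eqref{3-7} the dihedral mass is $\ll\rho^5L^{-1+\eps}$.

Also $\EE_s\|P_0\Psi\|^2\ll L^{-1/2+\eps}$, by the terms $s'=s$ of \eqref{3-8}. Altogether, the function
\[
\Upsilon_s=\Phi_{\theta(s)}-(1-P_0)\sum_{\pi\in\G}\Phi_{\theta(s),\pi}
\]
satisfies $\EE_s\|\Upsilon_s\|^2\ll L^{-1/2+\eps}$. It and its first two derivatives are $\ll Q^C$. By \eqref{3-2} and Parseval's identity, the sum over $h$ in (iii) equals
\[
x^2\int_0^1|\Upsilon_s(n(u)a(1/x))|^2\,du .
\]
This closed horocycle lies on the congruence surface defined by $K_N$, which is one of $O(\rho)$ components of equal volume of the adelic quotient. Expand $|\Upsilon_s|^2$ spectrally on this surface. Only the constant function and the unitary Eisenstein series have constant terms, so the integral is the mean value of $|\Upsilon_s|^2$ on the surface plus $O(Q^Cx^{-1/2})$. That mean value is $\ll\rho\|\Upsilon_s\|^2$, and (iii) follows. \qed

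\medskip
{\bf 3.3. Major arcs estimates.}
Put $J=x^{\delta/3}$. Here we prove a power saving for $S$, with an absolute exponent, assuming that
\begin{equation}\label{3-9}
\|q\alpha_3\|\le J^{-1}x^{-2}\quad\text{for some }1\le q\le x/J.
\end{equation}
Let $\widehat w(u)=\sum w(n)e(nu)$, so that $S=\int_0^1F\overline{\widehat w}$ and $\|\widehat w\|\ll\sqrt x$. For $t=jq$ with $1\le j\le J$, \eqref{3-9} gives
\begin{equation}\label{3-10}
w(n+t)=e(P(t)+2\alpha_2tn)w(n)+O(j/J),
\end{equation}
and the error vanishes unless $n\ll x$.

\smallskip
{\bf Case 1}: $\|2\alpha_2qj\|\le J^{-1/4}/x$ for some $1\le j\le J^{1/2}$. By \eqref{3-10}, the function $(e(-tu)-e(P(t)))\widehat w(u)$ has norm $\ll J^{-1/4}\sqrt x$. The first factor has modulus at least $J^{-1/6}$ outside a set of measure $\ll J^{-1/6}$. Thus $\int_0^1|\widehat w|\ll J^{-1/12}\sqrt x$, and $S\ll xJ^{-1/12}$.

\smallskip
{\bf Case 2}: there is no such $j$. We use Section 3.2 with $Q=J^\delta$ and $\rho=1$. Put
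\[
B=L^{1/12},\qquad w_0=\widehat w\cdot\min(1,B\sqrt x/|\widehat w|).
\]
Replacing $\widehat w$ by $w_0$ changes $S$ by $O(x/B)$. The functions $D_s(u)=w_0(u)\overline{w_0(u+s/p)}$ have norm $\ll Bx$, and by Cauchy's inequality
\begin{equation}\label{3-11}
\Big|\int_0^1F\overline{w_0}\Big|^2\le\int_0^1|\EE_s(F\overline{w_0})(u+s/p)|^2du=\EE_s\sum_hA_h(s/p)\overline{\widehat D_s(h)}.
\end{equation}
By Lemma 3.3(iii) we may replace $A_h$ by $A_h^*$, with an error $\ll x^2L^{-1/12}$. By \eqref{3-3} the terms with $|h|>xQ$ are then negligible.

Take $t=pq$ in \eqref{3-10}, and put $\gamma=2\alpha_2pq$. Our truncation is a contraction of $\mathbb C$ commuting with rotations, so
\[
\|w_0(u+\gamma)-e(-tu-P(t))w_0(u)\|\ll\sqrt x\,p/J.
\]
Since $p|t$, this gives $\|D_s(u+\gamma)-D_s(u)\|\ll Bxp/J$. Hence the $h$ with $\|\gamma h\|>J^{-1/2}$ contribute $\ll Q^Cx^2J^{-1/2}$ to \eqref{3-11}.

Fewer than $xJ^{-1/4}$ positive $h\le xQ$ remain, since otherwise Lemma 3.1 would put us in Case 1. By \eqref{3-3} and Lemma 3.2(i), $\sum_{|h|\le xQ}|A_h^*(s/p)|^4\ll Q^Cx^{3+\eps}$. So by H\"older's inequality the remaining $h$ contribute $\ll Q^Cx^{2+\eps}J^{-1/16}$. All these bounds save a power of $x$.

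\medskip
{\bf 3.4. Minor arcs: the two differencings.}
Now suppose that \eqref{3-9} fails. We use Section 3.2 with $Q=x^\delta$ and
\[
\rho=4\prod_{\ell\le z}\ell^{k_0},\qquad z=\frac{\delta\log L}{2k_0},
\]
where $k_0$ is a large integer constant. None of the constants $C$ will depend on $k_0$. Put $H=L^{1/10}$ and $\eta=d(\rho/4)^{-1/3}$.

There are $\eta^{-3}$ divisors $r$ of $\rho$ with both $r$ and $\rho/r$ even. By the pigeonhole principle, some interval $[R,(1+\eta)R]$ contains a set $\R$ of them with
\begin{equation}\label{3-12}
|\R|\gg\eta^{-2}/\log x .
\end{equation}
In particular $R\ge1/\eta$ is large. Put $M=6xR/\rho$.

At most $xQ^{1/2}$ integers $1\le n\le Hx^2$ satisfy $\|6\alpha_3n\|\le H/x$, since otherwise Lemma 3.1 would give \eqref{3-9}. Let
\[
\nu(m)=\#\{1\le q\le x/p:\ \|6\alpha_3\rho pmq\|\le H/x\}.
\]
Each $n$ has $\ll x^\eps$ representations as $\rho pmq$. So we can choose the admissible prime $p$ with $\sum_{m\le M}\nu(m)\ll xQ^{-1/3}$.

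Write $m=m_0m_1$ as in Section 3.2, and let $\M$ be the set of $M/H<m\le M$ with $m_0\le H$. It omits
\[
\le\frac MH+\frac M{\sqrt H}\prod_{\ell|N}(1-\ell^{-1/2})^{-1}\lesssim\frac M{\sqrt H}
\]
of the integers $m\le M$. Call $m$ {\it good} if $m\in\M$ and $\nu(m)=0$.

\smallskip
For $r\in\R$ and an integer $m$ put $h=\rho m/r$. Define $p\times r$ matrices, indexed by $c$ modulo $p$ and $b$ modulo $r$, by
\begin{align*}
X_0(c,b)&=\frac1{\sqrt x}\sum_{n\equiv c\,(p)}\tl(n+h)\tl(n)e\Big(-\frac{bn}r\Big)=\frac1{\sqrt x}\,\EE_se\Big(\frac{cs}p\Big)A_h\Big(\frac sp+\frac br\Big),\\
Y(c,b)&=\frac1{\sqrt x}\sum_{n\equiv c\,(p)}w(n+h)\overline{w(n)}e\Big(-\frac{bn}r\Big).
\end{align*}
Expanding, and keeping only $t=0$, we have
\[
x\sum_{m\in\ZZ}\tr(Y^*X_0)=r\sum_{t\equiv0\,(pr)}\ \sum_{j\,(\rho/r)}\Big|\sum_{n\equiv j\,(\rho/r)}\tl(n)\overline{w(n+t)}\Big|^2\ge\frac{r^2}\rho|S|^2 .
\]
The term $m=0$ on the left is $O(x^2/p)$. The terms $\pm m$ are complex conjugates, and $Y=0$ for $|m|>M$.

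The second differencing rests on the identity
\begin{equation}\label{3-13}
w(n+h)\overline{w(n)}\,\overline{w(n'+h)}w(n')=W_4\Big(\frac vx;\frac hx,\frac kx\Big)e\big(hk(6\alpha_3v+2\alpha_2)\big).
\end{equation}
Here $k=n-n'$, $v=(n+n'+h)/2$, and $W_4(t;u,u')$ is the product of the four values $W(t\pm u/2\pm u'/2)$. Now $\|Y\|^2$ is $r/x$ times the sum of \eqref{3-13} over $k=prq$ and $v$. Poisson summation in $v$ gives $\|Y\|^2\ll r(1+\nu(m))$. So the sum of $\|Y\|^2$ over $1\le m\le M$ is $\ll rx$, and over those $m$ that are not good it is $\lesssim rxH^{-1/2}$.

By \eqref{3-1}, $\sum_m\|X_0\|^2\ll rx$. Thus Cauchy's inequality allows us to keep only the good $m$ and then, by Lemma 3.3(iii), to replace $A_h$ by $A_h^*$. The resulting error in $|S|^2$ is $\lesssim x^2\rho H^{-1/4}\ll x^2L^{-1/50}$.

\smallskip
By Theorem 4.1.2 of \cite{Ram}, members of $\G$ with the same adjoint lift are twists of each other. The twisting character is quadratic and unramified outside $N$. So $\G$ splits into at most $2^{\omega(N)+1}$ families, in each of which the adjoint lifts are distinct. For one such family $\F$ we obtain
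\begin{equation}\label{3-14}
|S|^2\lesssim\frac{x^2}{MR}\,\EE_{r\in\R}\sum_{m\ \mathrm{good}}|\tr(Y^*X)|+x^2L^{-1/50},
\end{equation}
where $X=\sum_{\pi\in\F}z_\pi U_\pi$ and
\[
z_\pi=\lambda_\pi(m_1)g_\pi(h/x),\qquad U_\pi(c,b)=\sqrt{h_0}\,\EE_se(cs/p)\K_{s/p+b/r,\pi}(h).
\]
Note that $z_\pi$ is real, and that $h_1=m_1$ for every $r$.

By \eqref{3-4}, $U_\pi$ depends only on $r$, $m_0$ and the class of $m_1$ modulo $N$. Changing $m_1$ permutes the rows and the columns of all the $U_\pi$ in the same way. Each $m_0$ occurs at most $M/m_0$ times, and $h_0=m_0\rho/r$. So Lemma 3.3(i) with $d=\rho/r$ gives
\begin{equation}\label{3-15}
\sum_{m\in\M}\sum_{\pi\in\F}\|U_\pi\|^2\lesssim MR.
\end{equation}
Lemma 3.3(ii), applied to each of the $r$ columns, gives for $m\in\M$
\begin{equation}\label{3-16}
\sum_{\pi,\varpi\in\F}\|U_\pi^*U_\varpi\|^2=\Big\|\sum_{\pi\in\F}U_\pi U_\pi^*\Big\|^2\ll(rh_0\rho)^2L^{-1+\eps}\ll L^{-3/4}.
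\end{equation}

Put $B=I+\sum_{\pi\in\F}U_\pi^*U_\pi$ and $\X=XB^{-1}X^*$. By Cauchy's inequality
\begin{equation}\label{3-17}
|\tr(Y^*X)|^2\le\tr(B)\,\|Y^*XB^{-1/2}\|^2=\tr(B)\tr(\X YY^*).
\end{equation}
We evaluate the last trace by \eqref{3-13}, where now $k=rl$ and so $hk=\rho ml$. As $h$ and $r$ are even, $v$ runs over the integers. Poisson summation in $v$ modulo $p$ yields
\begin{equation}\label{3-18}
\tr(\X YY^*)=\frac rp\sum_{l,j\in\ZZ}e(2\alpha_2\rho ml)\,\Omega\Big(\frac hx,\frac{rl}x,\xi\Big)Z_r(l,j).
\end{equation}
Here $\xi=x(6\alpha_3\rho ml-j/p)$, $\Omega(u,u',\xi)=\int W_4(t;u,u')e(\xi t)\,dt$, and
\[
Z_r(l,j)=\sum_{c\,(p)}\X\Big(c-\frac{h+rl}2,\ c-\frac{h-rl}2\Big)e\Big(\frac{jc}p\Big).
\]
The key point is that neither $\xi$ nor the exponential factor in \eqref{3-18} depends on $r$.

\medskip
{\bf 3.5. Minor arcs: orthogonality.}
We regard $Z_r$ as a vector indexed by $(l,j)$ modulo $p$, with the counting measure.

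\medskip
{\bf Lemma 3.4.} {\sl For $r,r'\in\R$ we have}
\[
\Big|\sum_{m\in\M}\langle Z_r,Z_{r'}\rangle\Big|\lesssim pM\big(R\,1_{r=r'}+L^{-1/2}\big).
\]

\medskip
{\it Proof.} A dash marks the objects attached to $r'$. By Parseval's identity in $j$,
\begin{equation}\label{3-19}
\frac1p\langle Z_r,Z_{r'}\rangle=\sum_{c,l\,(p)}\X(c_1,c_2)\overline{\X'(c_3,c_4)},
\end{equation}
where $c_1,c_2=c-h/2\mp rl/2$ and $c_3,c_4=c-h'/2\mp r'l/2$. Put $V_\pi=U_\pi B^{-1/2}$, so that $\X=\sum z_\pi z_\varpi V_\pi V_\varpi^*$. We expand \eqref{3-19} as a sum over $(\pi_1,\dots,\pi_4)\in\F^4$.

Suppose that some $\pi_i$ differs from the other three. Fix $m_0$ and the class of $m_1$ modulo $N$. Then the coefficient of the product of the four $z$'s in \eqref{3-19} is constant and $\ll Q^C$. Also $g_\pi$ and its derivative are $\ll Q^C$ on the relevant range $[1/H,6]$. By Lemma 3.2(ii) and partial summation in $m_1$, all such quadruples contribute $\ll Q^Cx^{1-1/C}$ to the sum over $m$, which is negligible.

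The sum over the other quadruples is the sum over the three ways of making them equal in pairs, minus twice the sum over $\pi_1=\dots=\pi_4$. Put
\[
\Lambda_\pi=|z_\pi|+|z'_\pi|,\qquad I_{\pi\varpi}=\|U_\pi^*U_\varpi\|+\|(U'_\pi)^*U'_\varpi\|,\qquad
\mathcal E=\sum_{\pi,\varpi}\Lambda_\pi^2\Lambda_\varpi^2I_{\pi\varpi}^2.
\]
By \eqref{3-3} we have $\Lambda_\pi\lesssim|\lambda_\pi(m_1)|(M/m)^{1/4}$. So for fixed $m_0$, Lemma 3.2(i) gives
\begin{equation}\label{3-20}
\sum_{m_1}\Lambda_\pi^2\Lambda_\varpi^2\lesssim M/m_0 .
\end{equation}
Now $I_{\pi\varpi}$ does not depend on $m_1$, and $\sum1/m_0\le2^{\omega(N)}$. Hence \eqref{3-16} gives $\sum_{m\in\M}\mathcal E\lesssim ML^{-3/4}$. Note also that $\|V_\pi^*V_\varpi\|\le I_{\pi\varpi}$, since $B\ge I$.

\smallskip
Let $r\ne r'$. The four numbers $\pm r/2,\pm r'/2$ are distinct modulo $p$, so any two of the $c_i$ determine $(c,l)$. Fix column indices, and let $v_\pi,v'_\pi$ be the corresponding columns of $V_\pi,V'_\pi$. Each pairing is a sum over $(c,l)$ of a product of two factors, each depending on two of the $c_i$. A typical factor is $\sum_\pi z_\pi z'_\pi v_\pi(c_1)\overline{v'_\pi(c_3)}$, and its square norm is at most
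\[
\sum_{\pi,\varpi}\Lambda_\pi^2\Lambda_\varpi^2|\langle v_\pi,v_\varpi\rangle\langle v'_\pi,v'_\varpi\rangle|\le\mathcal E.
\]
The other factors are bounded in the same way. By Cauchy's inequality each pairing is at most $\mathcal E$. The terms with all $\pi_i$ equal give at most $\sum\Lambda_\pi^4\|v_\pi\|^2\|v'_\pi\|^2\le\mathcal E$. There are at most $\rho^2$ choices of the columns, and the lemma follows in this case.

\smallskip
Let $r=r'$. Then \eqref{3-19} equals
\[
\tr(\X^2)=\sum z_{\pi_1}z_{\pi_2}z_{\pi_3}z_{\pi_4}\tr(V_{\pi_1}V_{\pi_2}^*V_{\pi_3}V_{\pi_4}^*).
\]
The pairings $\pi_1=\pi_2$ and $\pi_1=\pi_3$, and the terms with all $\pi_i$ equal, are each at most $\mathcal E$. The last pairing is
\[
\sum_{\pi,\varpi}z_\pi^2z_\varpi^2\tr(V_\pi^*V_\pi V_\varpi^*V_\varpi).
\]
These traces are non-negative and independent of $m_1$. Their sum is at most $r$, because $\sum V_\pi^*V_\pi=I-B^{-1}\le I$. By \eqref{3-20}, this pairing contributes $\lesssim MR$ to the sum over $m$. \qed

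\medskip
{\bf 3.6. Conclusion.}
The function $\Omega(u,u',\xi)$ vanishes unless $|u|,|u'|\le3$. It and its derivatives in $u,u'$ are $\ll(1+|\xi|)^{-2}$. Since $r=R(1+O(\eta))$, averaging \eqref{3-18} over $r\in\R$ gives
\[
\EE_r\tr(\X YY^*)\ll\frac Rp\sum_{|l|\le3x/R}\ \sum_j\frac{|\EE_rZ_r(l,j)|+\eta\,\EE_r|Z_r(l,j)|}{(1+|\xi|)^2}.
\]

Let $m$ be good, and consider the pairs $(l,j)$ with $\xi$ in a given interval of length $1$. The difference $l^*$ of two values of $l$ satisfies $|l^*|\le6x/R$ and $\|6\alpha_3\rho pml^*\|\le p/x$. So there are $O(p/R)$ such pairs, since otherwise Lemma 3.1 would give $\nu(m)\ge1$. They are also distinct modulo $p$. Indeed, a coincidence would give $l^*=pq$ with $0<|q|\le x/p$ and $\|6\alpha_3\rho pmq\|\le1/x$, and again $\nu(m)\ge1$. Hence, by Cauchy's inequality,
\[
\EE_r\tr(\X YY^*)\ll\sqrt{R/p}\,\big(\|\EE_rZ_r\|+\eta\,\EE_r\|Z_r\|\big).
\]
We sum over the good $m$, apply Cauchy's inequality again, and extend the sums of squares to all $m\in\M$. Lemma 3.4 and \eqref{3-12} give
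\[
\EE_r\sum_{m\ \mathrm{good}}\tr(\X YY^*)\lesssim MR\big(|\R|^{-1/2}+L^{-1/4}+\eta\big)\lesssim MR\,\eta .
\]
By \eqref{3-15}, $\sum_{m\in\M}\tr B\lesssim MR$. So \eqref{3-14} and \eqref{3-17} yield $|S|^2\lesssim x^2\eta^{1/2}$. Writing $n_0$ for the number of primes up to $z$, this means that
\[
|S|^2\ll x^2e^{C\sqrt{\log x}}\big(C(k_0+1)^{-1/6}\big)^{n_0}.
\]
Choose $k_0$ with $C(k_0+1)^{-1/6}\le1/2$. Since $n_0\gg\log x/\log\log x$, Theorem 2 follows. \qed

\bigskip
\section{Proof of Theorem 3}

Let $\Lambda_f(n)$ be the coefficients of $-L'(s,f)/L(s,f)$, and let $a(n)$ be $\mu_f(n)$ or $\Lambda_f(n)$. Put $U=e^{\sqrt{\log x}}$, and let the subscripts $\le$ and $>$ denote restriction to $n\le U$ and $n>U$. Vaughan's identities for $L(s,f)$ read
\begin{align*}
\mu_f&=2\mu_{f,\le}-\mu_{f,\le}*\mu_{f,\le}*\lambda_f+\mu_{f,>}*(\mu_{f,>}*\lambda_f),\\
\Lambda_f&=\Lambda_{f,\le}+\mu_{f,\le}*(\lambda_f\log)-\mu_{f,\le}*\Lambda_{f,\le}*\lambda_f+\Lambda_{f,>}*(\mu_{f,>}*\lambda_f).
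\end{align*}
Apply Theorem 2 to the polynomials $P(dn)$ with $d\le U^2$. It shows that all terms but the last contribute $O(x/U)$ to $S_a(x,P)$. The last term is a bilinear sum over $m,n>U$, $mn\le x$, with coefficients $\ll d(m)^C\log x$ and $d(n)^C\log x$.

Suppose that $|S_a(x,P)|\ge\eta x$, where $\eta=U^{-c_3}$ and $c_3>0$ is small. Split the sum over $m$ dyadically and apply Cauchy's inequality in $m$. We find $U/2\le M\le x/U$ and $n'\le x/M$ with the following property: for at least $\eta^Cx/M$ values of $n\le x/M$ there is $M'\le2M$ with
\[
\Big|\sum_{m\le M'}e(P(mn)-P(mn'))\Big|\ge\eta^CM .
\]
By Weyl's inequality (Proposition 4.3 of Green-Tao \cite{GT}) and the pigeonhole principle, there is $1\le q\le\eta^{-C}$ such that
\[
\|q\alpha_j(n^j-n'^j)\|\le\eta^{-C}M^{-j},\qquad j=1,2,3,
\]
for at least $\eta^Cx/M$ values of $n\le x/M$. Lemma 4.5 of \cite{GT} states that if a polynomial of bounded degree lies modulo $1$ in an interval of length $\beta\le\gamma/2$ for a proportion $\gamma$ of the $n\le A$, then some positive multiple of it, with multiplier $\ll\gamma^{-C}$, has $j$th coefficient $O(\beta\gamma^{-C}A^{-j})$ modulo $1$ for all $j\ge1$. Hence there is $1\le q'\le\eta^{-C}$ with $\|q'\alpha_j\|\le\eta^{-C}x^{-j}$ for $j=1,2,3$.

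The sum of $a(n)$ over $n\le x$ in a residue class modulo $q'$ is $\ll\sqrt{q'}\,xU^{-c_4}$, with an absolute $c_4>0$; see Lemma 3.2 of \cite{CPZ} and Section 4 of Fouvry-Ganguly \cite{FG}. By partial summation $S_a(x,P)\ll\eta^{-C}xU^{-c_4}$. This is a contradiction for small $c_3$ and large $x$.

This proves the first bound. The third follows on removing the prime powers from $\Lambda_f$. The second follows from the first, since $\mu\lambda_f=\mu_f*k$, where $k$ is supported on the squarefull numbers and $|k(n)|\le d(n)$. \qed

\bigskip
\end{document}
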